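\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\zf}{\mathrm{zf}}
\newcommand{\bfo}{\mathrm{bf}_0}
\newcommand{\lbo}{\mathrm{lb}_0}
\newcommand{\rbo}{\mathrm{rb}_0}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\bfa}{\mathrm{bf}}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Low energy resolvent by commutators]{Polyhomogeneity of the low energy resolvent on forms: a proof by commutators}
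\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou and Sher showed that the kernel of the resolvent $(\Delta_q+k^2)^{-1}$ of the Hodge Laplacian on an asymptotically conic manifold is polyhomogeneous on a blown-up space as $k\to0$, provided $0$ is neither a resonance nor an indicial root. We give a short proof, which includes the orders and leading terms at all faces. The expansions follow from one Agmon estimate, by commuting the equation with four scaling vector fields. The $L^2$ harmonic forms are handled by a finite rank identity. The proof uses no b-calculus, no matching of model solutions and no composition theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Mbar$ be a compact $n$-dimensional manifold with boundary $N$ and interior $M$, and let $x$ be a boundary defining function. A metric $g$ on $M$ is \emph{asymptotically conic} if, in a collar of $N$,
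\[
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2},
\]
where the metrics $h(x)$ on $N$ are smooth down to $x=0$. We study the resolvent $R_q(k)=(\Delta_q+k^2)^{-1}$ of the Hodge Laplacian on $q$-forms as $k\downarrow0$. Its behaviour is expressed by the class $\Psi^*_k(M)$ of Guillarmou and Hassell \cite{gh1}, recalled in Section \ref{sec:space}. Kernels in this class are conormal to the diagonal and have complete expansions at the faces of a blow-up of $[0,1]_k\times\Mbar\times\Mbar$.

Two hypotheses are needed. The first excludes zero-resonances:
\begin{equation}\label{nores}
\ker_{x^{-1}L^2}(\Delta_q)=\ker_{L^2}(\Delta_q).
\end{equation}
The second says that $0$ is not an indicial root. In terms of the Hodge Laplacian $\Delta_N=d_N\delta_N+\delta_Nd_N$ of $(N,h(0))$, it reads
\begin{equation}\label{noroot}
\begin{cases}
1-(\frac n2-q)^2\notin{\rm Sp}_{\Lambda^q}(\Delta_N|_{{\rm Im}\,d_N})&\text{if }|q-\frac n2|\leq\frac12,\\
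H^q(N)=0&\text{if }q=\frac n2-1,\\
H^{q-1}(N)=0&\text{if }q=\frac n2+1.
\end{cases}
\end{equation}
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Guillarmou--Sher \cite{gs}]\label{main}
If $(M,g)$ is asymptotically conic and satisfies \eqref{nores} and \eqref{noroot}, then the family $R_q(k)$, $0<k\leq1$, belongs to $\Psi^*_k(M)$.
\end{theorem}

The refined form \cite[Theorem 12]{gs}, which specifies the order and the leading term at each face, is Theorem \ref{precise} below.

\begin{remark}
In \cite{gs} it is also assumed that $h(x)-h(0)=O(x^3)$ and that $k$ is small. Neither restriction is used here. That paper also computes subleading terms for its application to the Riesz transform. We do not revisit those terms or the applications.
\end{remark}

\textbf{Earlier proofs.}
For Schr\"odinger operators on functions, the result is due to Guillarmou and Hassell \cite{gh1,gh2}, who work on a space proposed by Melrose and S\'a Barreto. The proof in \cite{gs} adapts their construction. A model problem is solved at each face, by means of Bessel functions and of the generalized inverse and relative index theorem of the b-calculus \cite{me2}. The solutions are matched at the corners. The error is then removed by a Neumann series, which rests on the composition theorem for $\Psi^*_k(M)$.

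The later proofs known to us also construct a parametrix in a large calculus. Grieser, Talebi and Vertman \cite{gtv} and Kottke and Rochon \cite{kr} treat fibred boundary metrics, assuming a gap in the indicial roots. The construction in \cite{kr} is simplified by passing to a first order operator. Hintz \cite[Theorem 2.19]{hi2} inverts general elliptic elements of the calculus whose model operators are invertible, a condition which excludes $L^2$ harmonic forms.

\medskip
\textbf{The method.}
We construct only the singularity at the diagonal. The rest is a regularity statement about a kernel which is already known to exist. After adding an operator of finite rank, $x^{-1}(\Delta_q+k^2)x^{-1}$ is uniformly positive, so its inverse preserves small power weights. A conormal function has an expansion at a face exactly when polynomials in the scaling vector field of that face improve its decay. This field commutes with the operator up to a term which vanishes at the face. The weighted estimate therefore carries the improvement from the right hand side to the solution, with a fixed gain $\eps$. We subtract the terms so found and repeat. Finally, the finite rank term is removed by inverting a matrix, whose leading behaviour comes from the spectral theorem.

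The ingredients are known, and our contribution is their combination. The weighted estimate is Agmon's \cite{ag}. The test for expansions is Melrose's \cite{me1} (see also \cite{ma}), and Joshi \cite{jo} used commutators with such tests to propagate polyhomogeneity for hyperbolic equations. Lemma \ref{indicial} is a case of the theory of Kondrat'ev \cite{ko}. Improving an expansion at two scales in turn is the pattern of compound asymptotics \cite{mnp}. Related iterations, for low energy resolvents applied to a given function, appear in the work of Hintz \cite{hi1} and Sussman \cite{su}. Perturbing an operator to remove its kernel is traditional in threshold analysis \cite{jn}, and Vasy \cite[Section 6]{va} does so in the present geometry. We prove the versions we need. The results quoted without proof are textbook functional analysis and elliptic theory.

\medskip
\textbf{Outline.}
Section \ref{sec:lap} introduces the positive operator. Section \ref{sec:phg} describes the blown-up space and contains two elementary lemmas on expansions. Theorem \ref{main} is proved in Section \ref{sec:res}, the main step being Proposition \ref{regularity}. The orders and leading terms are read off in Section \ref{sec:lead}.

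\section{Laplacian on forms and a positive perturbation}\label{sec:lap}

\subsection{The operator $P_b$ and its indicial roots}
We may assume $x\leq1$. Let $g_b=x^2g$ be the associated metric with cylindrical ends. A \emph{b-vector field} is a smooth vector field tangent to the boundary, and these fields generate the \emph{b-differential operators}. We regard $q$-forms as sections of the bundle $E$ over $\Mbar$ which is identified with $\Lambda^qN\oplus\Lambda^{q-1}N$ in the collar by
\[
(\omega_t,\omega_n)\mapsto x^{-q}\omega_t+x^{-q-1}dx\wedge\omega_n.
\]
The fibre metric induced by $g$ is smooth and nondegenerate on $\Mbar$. From now on $L^2=L^2(M;E,dg_b)$, and we work with the unitarily equivalent operators
\[
\Delta=x^{-n/2}\Delta_qx^{n/2},\qquad R(k)=(\Delta+k^2)^{-1}.
\]
Kernels are taken with respect to $dg_b$. This is the half-density convention of \cite{gh1,gs} with the factor $|dg_b\,dg_b'\,dk/k|^{1/2}$ omitted. As $g$ is complete, $\Delta$ is essentially self-adjoint on $C_c^\infty$.

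Put $s=n/2-q$. In the collar, the conjugated exterior derivative on $q$-forms is $x\left(\begin{smallmatrix}d_N&0\\x\pl_x+s&-d_N\end{smallmatrix}\right)$. Forming $d^*d+dd^*$ gives $\Delta=xP_bx$, where
\begin{equation}\label{Pb}
P_b=-(x\pl_x)^2+A^2+xW,\qquad
A^2=\begin{pmatrix}\Delta_N+(s-1)^2&2d_N\\2\delta_N&\Delta_N+(s+1)^2\end{pmatrix},
\end{equation}
and $W$ is a b-differential operator of order two. On all of $M$, the operator $P_b$ is symmetric and nonnegative, with principal symbol $|\xi|^2_{g_b}$.

The operator $A^2$ equals $\Delta_N+(s-1)^2$ on pairs $(\omega,0)$ with $\delta_N\omega=0$, and $\Delta_N+(s+1)^2$ on pairs $(0,\omega)$ with $d_N\omega=0$. The orthogonal complement of these pairs is a sum of planes spanned by $(d_N\omega,0)$ and $(0,\omega)$, where $\omega$ is coexact and $\Delta_N\omega=\alpha^2\omega$. On such a plane the eigenvalues are $(\sqrt{s^2+\alpha^2}\pm1)^2$. Hence \eqref{noroot} means exactly that $A^2>0$. We denote by $A$ its positive square root, by $\nu_0>0$ the least eigenvalue of $A$, and by $\Pi_\nu$ the orthogonal projector onto $\ker(A-\nu)$.

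\subsection{Removing the kernel}
Let $H^j_b$ be the Sobolev spaces of $g_b$. Since $A^2$ is elliptic and positive, \eqref{Pb} gives $\ip{P_bv}{v}\geq c\|v\|^2_{H^1_b}$ for $v$ supported in a thin enough collar. By G\aa rding's inequality and a partition of unity, there is a compact set $M_0\subset M$ with
\begin{equation}\label{garding}
\|v\|^2_{H^1_b}\leq C\ip{P_bv}{v}+C\|v\|^2_{L^2(M_0)},\qquad v\in H^1_b.
\end{equation}
By elliptic regularity and Rellich's lemma, $\ker_{L^2}P_b$ has finite dimension $J$. Hypothesis \eqref{nores} says that $\ker_{L^2}\Delta=x^{-1}\ker_{L^2}P_b$.

Choose an orthonormal basis $\psi_1,\dots,\psi_J$ of $\ker_{L^2}\Delta$, and sections $\theta_1,\dots,\theta_J\in C_c^\infty$ with $\ip{\psi_i}{\theta_j}=\delta_{ij}$. We view $\psi$ and $\theta$ as maps $\cc^J\to L^2$. Then $\theta^*\psi=\Id$, and $\Pi=\psi\psi^*$ is the projector onto $\ker_{L^2}\Delta$. With $\kappa=k/x$, set
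\[
\til\Delta=\Delta+\theta\theta^*,\qquad \til R=(\til\Delta+k^2)^{-1},\qquad
\Theta=x^{-1}\theta\theta^*x^{-1},\qquad L=P_b+\Theta+\kappa^2.
\]
The operator $\til\Delta$ is nonnegative and injective on its domain in $L^2$. Since $xLx=\til\Delta+k^2$, we write $L^{-1}=x\til Rx$.

\begin{lemma}\label{coercive}
There is $c>0$ such that, for all $k>0$ and $v\in C_c^\infty$,
\[
\ip{Lv}{v}\geq c\|v\|_k^2,\qquad\text{where }\ \|v\|_k^2=\|v\|^2_{H^1_b}+\|\kappa v\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Otherwise there are $v_i$ of norm one in $H^1_b$ with $\ip{(P_b+\Theta)v_i}{v_i}\to0$. A subsequence converges in $L^2(M_0)$, and so in $H^1_b$, by \eqref{garding} applied to differences. Its limit $v\neq0$ satisfies $P_bv=0$ and $\theta^*x^{-1}v=0$. But then $x^{-1}v$ lies in $\ker_{L^2}\Delta$, on which $\theta^*$ is injective. This is a contradiction.
\end{proof}

\section{Polyhomogeneous kernels at low energy}\label{sec:phg}

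\subsection{The space $M^2_{k,\sca}$}\label{sec:space}
Points of $M$ are written $z$, with $z=(x,y)$ in the collar. Primes refer to the right factor, and $\kappa'=k/x'$. In $[0,1]_k\times\Mbar\times\Mbar$, blow up the corner $\{k=x=x'=0\}$, and then the edges $\{k=x=0\}$, $\{k=x'=0\}$ and $\{x=x'=0\}$. Call the resulting space $X$ and the new faces $\bfo,\lbo,\rbo,\bfa$, in this order. The lifts of $\{k=0\}$, $\{x=0\}$, $\{x'=0\}$ are $\zf,\lb,\rb$. Blowing up the intersection of $\bfa$ with the lifted diagonal produces $M^2_{k,\sca}$ and one more face, $\sca$.

A kernel belongs to $\Psi_k^{m,(a_{\bfo},a_{\zf},a_{\sca}),\mc E}(M)$ if it is a sum of two terms \cite{gh1}. The first is supported near the lifted diagonal. It is a classical conormal distribution of order $m$, smooth up to the boundary, multiplied by the indicated powers of defining functions of $\bfo,\zf,\sca$. The second is polyhomogeneous with index family $\mc E$ and vanishes to infinite order at $\lb,\rb,\bfa$. Orders at $\sca$ are normalized so that the identity has order $0$. The union of these classes is $\Psi^*_k(M)$. A polyhomogeneous kernel on $X$ which vanishes to infinite order at $\lb,\rb,\bfa$ lifts to a term of the second kind, vanishing to infinite order at $\sca$ as well.

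The letter $H$ will denote one of the four faces of $X$ over $k=0$. Let $V=\chi(x)x\pl_x$, where $\chi=1$ near $0$ and $\chi$ is supported in a collar disjoint from the support of $\theta$. Let $V'$ be the same field in the right factor. To each $H$ we attach a defining function $\rho_H$ and a vector field $D_H$:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
H&\zf&\lbo&\rbo&\bfo\\\hline
\rho_H&\dfrac{k}{\rho_{\lbo}\rho_{\rbo}\rho_{\bfo}}&\dfrac{x+k}{x+x'+k}&\dfrac{x'+k}{x+x'+k}&x+x'+k\\
D_H&k\pl_k&k\pl_k+V&k\pl_k+V'&k\pl_k+V+V'
\end{array}
\]
The fields $D_H$ commute with each other and with $\Theta$, and $D_Hk=k$. In projective coordinates near $H$ one has $D_H=r\pl_r$, where $r$ is the coordinate defining $H$. For example, where $k\leq x\leq x'\ll1$, the coordinates $k/x$, $x/x'$, $x'$ define $\zf$, $\lbo$, $\bfo$. The flow of $D_H$ thus provides a collar of $H$.

\subsection{Testing for expansions}
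Let $\mc A$ be the space of smooth kernels $u(k,z,z')$ on $(0,1]\times M\times M$ such that
\[
|Bu|\leq C_{B,\gamma,l}\,k^{-\gamma}(1+\kappa+\kappa')^{-l}
\]
for all $\gamma>0$, all $l$, and all products $B$ of $k\pl_k$ and b-vector fields in $z$ or $z'$. The lifts of these fields span the b-vector fields of $X$. So $\mc A$ consists of the conormal kernels on $X$ which vanish to infinite order at $\lb,\rb,\bfa$ and grow more slowly than any power at the other four faces.

A \emph{weight} is a product of real powers of the $\rho_H$. A \emph{polynomial} will always be nonzero with real roots. Given a weight $w$ and $c>0$, an \emph{expansion of order $c$ at $H$ in $w\mc A$} is a finite decomposition
\begin{equation}\label{expansion}
u=\chi_H\sum_{\alpha,j}k^\alpha(\log k)^jv_{\alpha,j}+u_1,\qquad D_Hv_{\alpha,j}=0,\quad u_1\in\rho_H^c\,w\mc A,
\end{equation}
with every term in $w\mc A$. Here $\chi_H$ is a cutoff equal to $1$ near $H$, supported in as thin a collar as we please. If $a$ is the exponent of $\rho_H$ in $w$, we keep only the terms with $\alpha<a+c$, and these are unique. Since $k/r$ is annihilated by $D_H=r\pl_r$, one could equally expand in $r$. We say that $u$ has a \emph{full expansion} if it has expansions of all orders.

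\begin{lemma}[cf.\ \cite{me1,ma}]\label{test}
\leavevmode
\begin{enumerate}
\item[(a)] A kernel $u\in w\mc A$ has an expansion \eqref{expansion} if and only if $p(D_H)u\in\rho_H^cw\mc A$ for some polynomial $p$.
\item[(b)] If $u$ has a full expansion at $H$ in $\mc A$, and $u\in w\mc A$, then the expansion holds in $w\mc A$.
\item[(c)] If $u$ has full expansions in $\mc A$ at two intersecting faces, then the coefficients and remainders at one have full expansions at the other. In particular, full expansions at all four faces make $u$ polyhomogeneous on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum in \eqref{expansion} is annihilated by a polynomial in $D_H$. Conversely, factor $p$ and integrate the equations $(r\pl_r-\alpha)v=f$ in the collar, one at a time. At each stage $f$ is a finite sum of powers and logarithms plus a remainder in $\rho_H^cw\mc A$. The sum is integrated explicitly. The remainder is integrated from $r=0$ if $\alpha<a+c$, and from a fixed positive $r$ otherwise. In both cases the result stays in $\rho_H^cw\mc A$.

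(b) For every $m$ there is $p$ such that
\[
p(D_H)u\in\rho_H^m\mc A\cap w\mc A\subset\rho_H^{tm}w^{1-t}\mc A,\qquad0<t<1.
\]
Take $t$ small and then $m$ large. By (a), $u$ has a full expansion in $k^{-\gamma}w\mc A$ for each $\gamma>0$. Its terms do not depend on $\gamma$, and $\bigcap_{\gamma>0}k^{-\gamma}\mc A=\mc A$.

(c) Call the faces $H_1,H_2$, and choose $p$ with $p(D_{H_2})u\in\rho_{H_2}^m\mc A$. In projective coordinates the two fields act on different variables. Hence the expansion of $p(D_{H_2})u$ at $H_1$ is obtained by applying $p(D_{H_2})$ to the coefficients and remainders of $u$. By (b), these images all have the weight $\rho_{H_2}^m$. Now apply (a) at $H_2$.
\end{proof}

\subsection{Regularity for the indicial equation}
Let $Y$ be a compact manifold, possibly with boundary, which serves as a parameter space. Fix a family of products of powers of its boundary defining functions. Let $\mc C$ be the space of sections over $(0,r_0)\times N\times Y^\circ$ whose b-derivatives of all orders are $O(r^{-\gamma}\varpi)$, for all $\gamma>0$ and all $\varpi$ in the family. Put $D=r\pl_r$. As in Lemma \ref{test}(a), $v\in r^a\mc C$ has a full expansion at $r=0$ if and only if, for each $m$, some $p(D)v$ lies in $r^m\mc C$.

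\begin{lemma}\label{indicial}
Let $T=A^2-D^2+rW$, where $W$ is a b-differential operator in $(r,y)$ with coefficients smooth on $[0,r_0]\times N\times Y$. If $v\in r^a\mc C$ and $Tv$ has a full expansion at $r=0$, then so does $v$.
\end{lemma}

\begin{proof}
Suppose $p(D)v\in r^m\mc C$, as is true for $m=a$ and $p=1$. We gain one power of $r$. Write $rW\sim\sum_{j\geq1}r^jW_j$ by Taylor's formula, with $W_j$ commuting with $D$. Then
\[
p(D-j)\,r^jW_jv=r^jW_j\,p(D)v\in r^{m+1}\mc C,
\]
and a high enough Taylor remainder maps $v$ itself into $r^{m+1}\mc C$. So some polynomial $p_1(D)$ maps both $rWv$ and $Tv$ into $r^{m+1}\mc C$. Let $v_1$ be $p_1(D)v$ times a cutoff in $r$ equal to $1$ near $0$. Then
\[
f:=(A^2-D^2)v_1\in r^{m+1}\mc C.
\]

Fix $\mu>\max(|a|,|m+1|)$ and split this equation according to the spectrum of $A$. On the finite-dimensional space where $A\leq\mu$, the product $p_2(D)=\prod_{\nu\leq\mu}(\nu^2-D^2)$ over the eigenvalues of $A$ has $A^2-D^2$ as a factor. It therefore maps this part of $v_1$ into $r^{m+1}\mc C$. For the part where $A>\mu$,
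\[
v_1(r)=\int_0^\infty(2A)^{-1}e^{-|\log(r/t)|A}f(t)\,\frac{dt}{t}.
\]
Indeed, in each eigenspace the difference of the two sides is a combination of $r^{\pm\nu}$ which is $O(r^{-\mu})$ at $0$ and bounded at infinity, hence zero. Since $\mu>|m+1|$, the integral is $O(r^{m+1-\gamma}\varpi)$ in $L^2(N)$. The same holds after applying powers of $D$, of $A^2$ and of b-vector fields on $Y$, because they commute with $A^2-D^2$. By ellipticity of $A^2$, this part of $v_1$ lies in $r^{m+1}\mc C$. Thus $p_2(D)p_1(D)v\in r^{m+1}\mc C$.
\end{proof}

\section{Resolvent kernel}\label{sec:res}

Throughout, $L$ and $L^{-1}$ act on kernels in the left variable $z$, with $(k,z')$ as parameters.

\subsection{Singularity at the diagonal}
This step is the usual local construction for an operator which is elliptic with a parameter \cite[\S9]{sh}.

\begin{lemma}\label{diagonal}
There is a kernel $Q$, supported within bounded $g_b$-distance of the diagonal, such that $F=\Id-LQ$ belongs to $\mc A\cap C^\infty(X)$. The operator $x^{-1}Qx^{-1}$ lies in $\Psi_k^{-2,(-2,0,0),\mc E}(M)$, where $\mc E$ consists of the integers starting from $-2,0,0$ at $\bfo,\zf,\sca$, without logarithms, and is empty at the other faces. Its leading term at $\sca$ is the Euclidean resolvent.
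\end{lemma}

\begin{proof}
By a finite partition of unity on $\Mbar$, we may confine $z'$ to a chart. Near $N$ we use the coordinates $(-\log x,y)$, in which $dg_b$ has a smooth positive density; we suppress this factor. With $\zeta=z-z'$,
\[
P_b+\kappa^2=\sum_{|\beta|\leq2}a_\beta(z',\zeta)\pl_\zeta^\beta+(x'/x)^2\kappa'^2.
\]
Both $a_\beta$ and $x'/x$ are smooth in $(z',\zeta)$ up to $x'=0$. Let $\chi_0$ be a cutoff equal to $1$ near $\zeta=0$, and take
\[
Q=\chi_0(\zeta)(2\pi)^{-n}\int e^{i\zeta\cdot\xi}\sigma(z';\xi,\kappa')\,d\xi.
\]
Here $\sigma$ is a classical symbol of order $-2$ in $(\xi,\kappa')\in\rr^{n+1}$, smooth in $z'\in\Mbar$, with leading term $(|\xi|_{g_b}^2+\kappa'^2)^{-1}$. To find its other terms, expand the coefficients of the operator at $\zeta=0$. A factor $\zeta_j$ acts on symbols as $i\pl_{\xi_j}$ and lowers their order. So each homogeneous term of $\sigma$ is determined from the preceding ones by a division by $|\xi|_{g_b}^2+\kappa'^2$. After asymptotic summation, $\Id-(P_b+\kappa^2)Q$ is smooth in $(z',\zeta,\kappa')$, and decays rapidly with all derivatives as $\kappa'\to\infty$. The kernel $\Theta Q$ is smooth down to $k=0$ and compactly supported in $(z,z')$. Hence $F\in\mc A\cap C^\infty(X)$.

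Where $\kappa'$ is bounded, $(z',\kappa',\zeta)$ are coordinates on $M^2_{k,\sca}$, with $x'$ defining $\bfo$ and $\kappa'$ defining $\zf$. The assertion on $x^{-1}Qx^{-1}$ is then immediate. Where $\kappa'$ is large, use $k$, $\lambda=1/\kappa'$, $y'$ and $Z=\zeta/\lambda$. The identity has kernel $\lambda^{-n}\delta(Z)$, and
\[
(xx')^{-1}Q=k^{-2}\lambda^{-n}\,\frac{x'}{x}\,\chi_0(\zeta)\,(2\pi)^{-n}\int e^{iZ\cdot\xi}\,\lambda^{-2}\sigma(z';\xi/\lambda,1/\lambda)\,d\xi.
\]
The amplitude is a classical symbol of order $-2$ in $\xi$, smooth down to $\lambda=0$, where it equals $(|\xi|_{g_b}^2+1)^{-1}$. The integral is therefore conormal to $Z=0$ and rapidly decreasing as $Z\to\infty$, that is, at $\bfa$. This proves the remaining assertions.
\end{proof}

We now have
\begin{equation}\label{split}
L^{-1}=Q+L^{-1}F,
\end{equation}
and must show that the last term is polyhomogeneous on $X$.

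\subsection{Weighted estimate}
By a \emph{pair} $(H_1,H_2)$ we mean $\{\zf,\lbo\}$ or $\{\rbo,\bfo\}$, in either order. We write $\rho_i=\rho_{H_i}$ and $D_i=D_{H_i}$. The reason for this grouping is that $\rho_1\rho_2$ equals $k/(x'+k)$ or $x'+k$, and so commutes with $L$.

\begin{proposition}\label{agmon}
There is $\eps\in(0,1)$ such that $L^{-1}$ maps $w\mc A$ into itself for every pair and every weight $w=\rho_1^a\rho_2^b$ with $|a-b|\leq\eps$.
\end{proposition}

\begin{proof}
Since $\rho_1\rho_2$ is independent of $z$, we may take $b=0$ and $|a|\leq\eps$. For $l\geq1$ put
\[
e^\phi=w^{-1}(1+\eps\kappa/l)^l.
\]
For fixed $(k,z')$, $\phi$ is a function of $x$ with $|x\pl_x\phi|\leq C\eps(1+\kappa)$, where $C$ is independent of $l,k,z'$. In particular $\phi$ oscillates by $O(\eps)$ on the support of $\theta$, so $e^\phi\Theta e^{-\phi}-\Theta$ has norm $O(\eps)$. Moreover
\[
e^\phi P_be^{-\phi}=P_b+[\phi,P_b]-|d\phi|_{g_b}^2,
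\]
and the commutator is skew-symmetric. If $\eps$ is small enough, Lemma \ref{coercive} gives
\[
\Re\ip{e^\phi Le^{-\phi}v}{v}\geq\tfrac c2\|v\|_k^2,\qquad v\in C_c^\infty.
\]
This form is also bounded for the norm $\|\cdot\|_k$. For $f\in w\mc A$, the Lax--Milgram lemma therefore solves $e^\phi Le^{-\phi}v=e^\phi f$ with $\|v\|_k\leq\frac2c\|e^\phi f\|_{L^2}$. The section $u=e^{-\phi}v$ satisfies $x^{-1}u\in L^2$ and $(\til\Delta+k^2)x^{-1}u=xf$, so it equals $L^{-1}f$. Thus, uniformly in $(k,z')$,
\[
\|w^{-1}(1+\kappa)^lu\|_{L^2}\leq C_l\|w^{-1}(1+\kappa)^lf\|_{L^2}.
\]
The right side is $O(k^{-\gamma}(1+\kappa')^{-m})$ for all $\gamma>0$ and $m$, because $\int_M(1+\kappa)^{-2}dg_b=O(1+|\log k|)$.

It remains to estimate derivatives. The weights vary by bounded factors on unit balls of $g_b$. Interior elliptic estimates for $P_bu=f-\Theta u-\kappa^2u$ then give the same bound in each $H_b^j$, by induction on $j$. Each step costs a factor $(1+\kappa)^2$, which is harmless as $l$ is arbitrary. Sobolev embedding yields the pointwise bounds on all b-derivatives in $z$. Derivatives in $z'$ commute with $L^{-1}$, and $[k\pl_k,L^{-1}]=-2L^{-1}\kappa^2L^{-1}$, so the other derivatives obey the same bounds.
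\end{proof}

\subsection{Expansions at $\zf$, $\lbo$, $\rbo$ and $\bfo$}
For each of these faces $H$ and each weight $w$,
\begin{equation}\label{commutator}
[D_H,L]:\ w\mc A\to\rho_Hw\mc A.
\end{equation}
Indeed, at $\zf$ and $\rbo$ the commutator is $2\kappa^2$, and $\kappa=(1+\kappa)\rho_{\zf}\rho_{\rbo}$. At $\lbo$ and $\bfo$ it is $[V,P_b]+2(1-\chi)\kappa^2$. By \eqref{Pb}, this is $x$ times a b-differential operator, and $x=(1+\kappa)^{-1}\rho_{\lbo}\rho_{\bfo}$.

\begin{proposition}\label{regularity}
If $F\in\mc A$ is polyhomogeneous on $X$, then so is $L^{-1}F\in\mc A$.
\end{proposition}

\begin{proof}
Fix a pair, and let $\mc P$ be the space of kernels with full expansions in $\mc A$ at both of its faces. By Lemma \ref{test}(c), it suffices to show that $L^{-1}F\in\mc P$ for each pair.

The operator $L$ preserves $\mc P$ and every $w\mc A$. Indeed, $P_b+\kappa^2$ is a b-differential operator on $X$ with coefficients smooth except for poles at $\lb$ and $\bfa$. The operator $\Theta$ preserves $w\mc A$ because $\theta$ has compact support, and it commutes with the $D_H$.

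We claim that, for $w=\rho_1^a\rho_2^b$ with $0\leq a\leq b\leq a+\eps$,
\begin{equation}\label{step}
u\in w\mc A\ \text{ and }\ Lu\in\mc P\quad\Longrightarrow\quad u\in\mc P+\rho_1^\eps w\mc A.
\end{equation}
The remainder in \eqref{step} again satisfies these hypotheses, with the two faces exchanged. Start with $a=b=0$ and $u=L^{-1}F$, which is in $\mc A$ by Proposition \ref{agmon}. After $2m$ steps we find $L^{-1}F\in\mc P+(\rho_1\rho_2)^{m\eps}\mc A$. As $m$ is arbitrary, $L^{-1}F\in\mc P$. It remains to prove \eqref{step}.

\smallskip
\emph{Expansion at $H_1$.}
Let $f=Lu\in\mc P\cap w\mc A$. By Lemma \ref{test}(a) and (b), there is a polynomial $p$ with $p(D_1)f\in\rho_1^\eps w\mc A$. By \eqref{commutator},
\[
L\,p(D_1)u=p(D_1)f+[L,p(D_1)]u\in\rho_1^\eps w\mc A.
\]
For fixed $(k,z')$ the section $p(D_1)u$ decays rapidly, so it is recovered by applying $L^{-1}$. The two exponents of $\rho_1^\eps w$ differ by at most $\eps$, and Proposition \ref{agmon} gives $p(D_1)u\in\rho_1^\eps w\mc A$. By Lemma \ref{test}(a),
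\[
u=u_0+u_1,\qquad u_0=\chi_{H_1}\sum_{a\leq\alpha<a+\eps}\ \sum_jk^\alpha(\log k)^jv_{\alpha,j},\qquad u_1\in\rho_1^\eps w\mc A,
\]
where the sum is finite and $D_1v_{\alpha,j}=0$. To conclude that $u_0\in\mc P$, we need full expansions of the $v_{\alpha,j}$ at the corner $H_1\cap H_2$.

\smallskip
\emph{The coefficients at the corner.}
A neighbourhood of the corner is a product $[0,r_0)_{r_1}\times[0,r_0)_{r_2}\times N_y\times Y$, with $D_i=r_i\pl_{r_i}$, as follows.
\begin{itemize}
\item At $\zf\cap\lbo$, the $r_i$ are $k/x$ and $x/x'$, and $Y=\Mbar$ has the variable $z'$.
\item At $\rbo\cap\bfo$, the $r_i$ are $(x'+k)/x$ and $x$, and $Y=[0,1]\times N$ has the variables $k/(x'+k)$ and $y'$.
\end{itemize}
In both cases $x\pl_x=\pm(D_1-D_2)$. The functions $\kappa$ and $x$ are $r_1$ and $r_2$, in some order, multiplied by smooth functions on $Y$. Also $\Theta u$ vanishes near the corner. By \eqref{Pb}, and up to terms with a factor $r_1$, the operator $P_b+\kappa^2$ therefore acts on sections independent of $r_1$ as
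\[
T=A^2-D_2^2+r_2W',
\]
with $W'$ as in Lemma \ref{indicial}.

Since $k$ commutes with $L$, comparing the expansions of $Lu$ and $f$ at $H_1$ gives $Tv_{\alpha,j}=f_{\alpha,j}$ near the corner, where $f_{\alpha,j}$ is the coefficient of $k^\alpha(\log k)^j$ in $f$. This coefficient has a full expansion at $r_2=0$ by Lemma \ref{test}(c). Lemma \ref{indicial} gives the same for $v_{\alpha,j}$, with no change of weights at $\pl Y$. Hence $u_0\in\mc P$, which proves \eqref{step}.
\end{proof}

\subsection{Zero modes and the proof of Theorem \ref{main}}
By \eqref{split}, Lemma \ref{diagonal} and Proposition \ref{regularity}, the operator $\til R=x^{-1}L^{-1}x^{-1}$ belongs to $\Psi_k^*(M)$. To recover $R$, set
\[
U=\til R\theta,\qquad S=\Id-\theta^*U.
\]
Over a compact set of points $z'\in M$, the space $X$ is a product with fibre
\[
M_k=\big[[0,1]\times\Mbar;\ \{k=x=0\}\big].
\]
Hence $U$ is polyhomogeneous on $M_k$ and decays rapidly as $\kappa\to\infty$, and the $J\times J$ matrix $S(k)$ is polyhomogeneous at $k=0$.

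From $(\til\Delta+k^2)\psi=\theta+k^2\psi$ we get $U=\psi-k^2\til R\psi$. Therefore
\begin{equation}\label{S}
S=\theta^*(\psi-U)=k^2\theta^*\til R\psi=k^2U^*\psi=k^2\,\psi^*\til\Delta(\til\Delta+k^2)^{-1}\psi.
\end{equation}
As $\til\Delta$ is nonnegative and injective, the spectral theorem shows that $k^{-2}S$ is positive definite for $k>0$ and tends to $\Id$ as $k\to0$. The expansion of $k^{-2}S-\Id$ thus contains only positive exponents. By the geometric series, $S^{-1}$ is polyhomogeneous.

Finally, $(\Delta+k^2)\til R=\Id-\theta U^*$ and $(\Delta+k^2)U=\theta S$, so
\begin{equation}\label{woodbury}
R=\til R+US^{-1}U^*,\qquad U=R\theta S.
\end{equation}
The defining functions $x+k$, $k/(x+k)$ and $x/(x+k)$ of $M_k$ lift to products of defining functions of $X$, and likewise in the right factor. So the kernel of $US^{-1}U^*$ is polyhomogeneous on $X$. It decays rapidly in $\kappa$ and $\kappa'$, hence vanishes to infinite order at $\lb,\rb,\bfa$. This proves Theorem \ref{main}. \qed

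\section{Orders and leading terms}\label{sec:lead}

Now that the expansions exist, their first terms can be read from the equation.

Elements of $\ker_{L^2}P_b$ are conormal by elliptic regularity, and polyhomogeneous by Lemma \ref{indicial}. Let $\til\nu$ be the least power of $x$ occurring in their expansions, with $\til\nu=\infty$ if there is none. If finite, $\til\nu$ is an eigenvalue of $A$ by \eqref{Pb}, and $\til\nu>1$ by \eqref{nores}. Put
\[
\nu_{\ker}=\min(\til\nu,\nu_0+2)>1.
\]
This is the number $\nu_0+m$ of \cite[Section 4]{gs}.

Let $I_\nu,K_\nu$ be the modified Bessel functions. Set $\til K_\nu=K_\nu/(2^{\nu-1}\Gamma(\nu))$, so that $\til K_\nu(\kappa)=\kappa^{-\nu}(1+o(1))$ as $\kappa\to0$. For $v$ polyhomogeneous on $\Mbar$, let $c_\nu(v)$ be the image under $\Pi_\nu$ of the coefficient of $x^{\nu-1}$ in $v$. For an index set, $\mc E\geq a$ means that no exponent is less than $a$ and that $a$ carries no logarithm.

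\begin{theorem}\label{precise}
Under the hypotheses of Theorem \ref{main}, $R(k)\in\Psi_k^{-2,(-2,0,0),\mc R}(M)$ with
\[
\mc R_{\sca}=0,\qquad\mc R_{\zf}\geq-2,\qquad\mc R_{\bfo}\geq-2,\qquad\mc R_{\lbo}=\mc R_{\rbo}\geq\nu_{\ker}-3,
\]
where $0$ is the smooth index set. The leading terms are as follows.
\begin{enumerate}
\item[(i)] At $\sca$, it is the Euclidean resolvent.
\item[(ii)] At $\zf$, it is $k^{-2}\Pi$. If $\Pi=0$, then $\mc R_{\zf}\geq0$ and the leading term is $x^{-1}P_b^{-1}x^{-1}$.
\item[(iii)] At $\lbo$, the leading term applied to $f\in C_c^\infty$ is
\[
k^{\nu_{\ker}-3}\,\kappa\Big(\til K_{\nu_{\ker}}(\kappa)\,c_{\nu_{\ker}}(\Pi f)+\til K_{\nu_0}(\kappa)\,c_{\nu_0}(v_f)\Big).
\]
The second summand is included only when $\nu_{\ker}=\nu_0+2$, and then $v_f$ is any solution in $x^{-1}L^2$ of $\Delta v_f=f-\Pi f$. The term at $\rbo$ is the adjoint one.
\item[(iv)] At $\bfo$, it is
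\[
k^{-2}\kappa\kappa'\sum_{\nu\in{\rm Sp}(A)}I_\nu\big(\min(\kappa,\kappa')\big)\,K_\nu\big(\max(\kappa,\kappa')\big)\,\Pi_\nu.
\]
\end{enumerate}
\end{theorem}

These are the leading models of the parametrix in \cite[Section 4]{gs}. To compare (iii), take for $v_f$ the form denoted there by $G^0_{\zf}f$.

\begin{proof}
Only $Q$ contributes to the diagonal singularity and to the expansion at $\sca$, so these are given by Lemma \ref{diagonal}. By the spectral theorem, $k^2R(k)\to\Pi$ strongly. This gives $\mc R_{\zf}\geq-2$ and the first part of (ii).

\smallskip
\emph{Terms at $\lbo$ and $\rbo$.}
By self-adjointness it is enough to consider $\lbo$. The coefficients there are determined by their pairings with all $f\in C_c^\infty$ in the right variable. The section $u=xR(k)f$ is polyhomogeneous on $M_k$ and satisfies $(P_b+\kappa^2)u=x^{-1}f$. Write its expansion for fixed $z$ as $\sum k^a(\log k)^ju_{a,j}(z)$. This begins with $u_{-2,0}=x\Pi f$, and the equation gives
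\begin{equation}\label{recursion}
P_bu_{0,0}=x^{-1}(f-\Pi f),\qquad P_bu_{a,j}=0\quad\text{if }a\leq0\text{ and }(a,j)\neq(0,0).
\end{equation}

Let $b$ be the minimum of $\nu_{\ker}-2$ and of the exponents of $u$ at the front face of $M_k$. By the joint expansion at the corner, $u_{a,j}=O(x^{b-a-\gamma})$ for all $\gamma>0$. Thus $u_{a,j}\in L^2$ whenever $a<b$.

The coefficient $\omega_j(\kappa,y)$ of $k^b(\log k)^j$ at the front face decays as $\kappa\to\infty$. By \eqref{Pb}, it is annihilated by
\[
P_0=-(\kappa\pl_\kappa)^2+A^2+\kappa^2.
\]
On each eigenspace of $A$ this is Bessel's operator, so $\Pi_\nu\omega_j=\til K_\nu(\kappa)e_{\nu,j}(y)$. Since $k^b\kappa^{-\nu}=k^{b-\nu}x^\nu$, the joint expansion identifies
\[
e_{\nu,j}=c_\nu(x^{-1}u_{b-\nu,j}).
\]

Suppose $e_{\nu,j}\neq0$ and put $a=b-\nu$. As $b\leq\nu_{\ker}-2\leq\nu_0\leq\nu$, we have $a\leq0$. There are two cases.
\begin{itemize}
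\item If $(a,j)=(0,0)$, then $b=\nu_{\ker}-2=\nu_0=\nu$.
\item Otherwise $u_{a,j}\in\ker_{L^2}P_b$ by \eqref{recursion}, so $\nu\geq\til\nu\geq\nu_{\ker}$ and $a\leq-2$. This forces $(a,j)=(-2,0)$, $\nu=\nu_{\ker}$ and $b=\nu_{\ker}-2$.
\end{itemize}
If $b$ were less than $\nu_{\ker}-2$, some $e_{\nu,j}$ would be nonzero, which both cases exclude. Hence $b=\nu_{\ker}-2$, no logarithm occurs at this order, and only the two coefficients listed can be nonzero.

Multiplying by $x^{-1}=\kappa/k$ gives (iii), with $v_f=x^{-1}u_{0,0}$ when $\nu_{\ker}=\nu_0+2$. In that case $b>0$, so $v_f\in x^{-1}L^2$, and $\Delta v_f=f-\Pi f$ by \eqref{recursion}. Any other solution differs from it by an element of $x^{-1}\ker_{L^2}P_b$, on which $c_{\nu_0}$ vanishes because $\til\nu>\nu_0$.

If $\Pi=0$, then $b=\nu_0>0$ and $P_b$ is invertible by Lemma \ref{coercive}. All the coefficients in \eqref{recursion} lie in $L^2$. So they vanish except for $u_{0,0}=P_b^{-1}x^{-1}f$, which completes (ii).

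\smallskip
\emph{Term at $\bfo$.}
By (iii), \eqref{S} and \eqref{woodbury}, $xU=xR\theta S$ has order at least $\nu_{\ker}$ at the front face of $M_k$. Hence $xUS^{-1}U^*x$ has order at least $2\nu_{\ker}-2>0$ at $\bfo$, and it is enough to consider $L^{-1}$ in place of $xRx$.

Since $L^{-1}-Q\in\mc A$, the kernel of $L^{-1}$ has no negative exponents at $\bfo$. Let $G_j(\kappa,y,\kappa',y')$ be the coefficient of $k^0(\log k)^j$ there. Then $P_0G_0=\Id$, and $P_0G_j=0$ for $j>0$. For fixed $\kappa'$, each $G_j$ decays as $\kappa\to\infty$ and is $O(\kappa^{-\gamma})$ for all $\gamma>0$ as $\kappa\to0$. No nonzero combination of $I_\nu$ and $K_\nu$ with $\nu>0$ has both properties. So $G_j=0$ for $j>0$, and on each eigenspace of $A$ the kernel $G_0$ is the Green's function $I_\nu(\min(\kappa,\kappa'))K_\nu(\max(\kappa,\kappa'))$. Multiplying by $(xx')^{-1}=k^{-2}\kappa\kappa'$ gives (iv).
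\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem{gtv} D. Grieser, M. Talebi and B. Vertman, \emph{Spectral geometry on manifolds with fibred boundary metrics I: Low energy resolvent}, arXiv:2009.10125.

\bibitem{gh1} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I}, Math. Ann. 341 (2008); arXiv:math/0701515.

\bibitem{gh2} C. Guillarmou and A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. II}, Ann. Inst. Fourier 59 (2009); arXiv:math/0703316.

\bibitem{gs} C. Guillarmou and D. A. Sher, \emph{Low energy resolvent for the Hodge Laplacian: applications to Riesz transform, Sobolev estimates and analytic torsion}, Int. Math. Res. Not. (2015). Numbering refers to the arXiv version of October 2013.

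\bibitem{hi1} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, Comm. Math. Phys. 389 (2022).

\bibitem{hi2} P. Hintz, \emph{Microlocal analysis of operators with asymptotic translation- and dilation-invariances}, Ars Inveniendi Analytica (2026), Paper No. 5; arXiv:2302.13803.

\bibitem{jn} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. 13 (2001).

\bibitem{jo} M. S. Joshi, \emph{A commutator proof of the propagation of polyhomogeneity for semi-linear equations}, Comm. Partial Differential Equations 22 (1997).

\bibitem{ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).

\bibitem{kr} C. Kottke and F. Rochon, \emph{Low energy limit for the resolvent of some fibered boundary operators}, arXiv:2009.10108.

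\bibitem{mnp} V. Maz'ya, S. Nazarov and B. Plamenevskij, \emph{Asymptotic theory of elliptic boundary value problems in singularly perturbed domains}, Birkh\"auser, 2000.

\bibitem{ma} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).

\bibitem{me1} R. B. Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Int. Math. Res. Not. (1992), no. 3.

\bibitem{me2} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{sh} M. A. Shubin, \emph{Pseudodifferential operators and spectral theory}, second edition, Springer, 2001.

\bibitem{su} E. Sussman, \emph{Complete asymptotic analysis of low energy scattering for Schr\"odinger operators with a short-range potential}, preprint, 2024.

\bibitem{va} A. Vasy, \emph{Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach}, arXiv:1905.12809.

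\end{thebibliography}
\end{document}
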